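# Albin's renormalized Gauss–Bonnet theorem by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin proved that on an even-dimensional Poincaré–Einstein manifold every scalar Riemannian invariant has a canonical renormalized integral, and that the renormalized integral of the Pfaffian is the Euler characteristic. We derive both results, and his odd-dimensional statement, from one calculus lemma about $O(n)$-invariant functions. No Christoffel symbol or curvature component is computed. The Gauss–Bonnet theorem is used only for closed manifolds.

## 1. Introduction

### Setting

Let $M$ be the interior of a compact manifold of dimension $n+1\ge2$ with boundary $N$, and let $g$ be an asymptotically hyperbolic metric on $M$. A boundary defining function $x$ is *special* if $|dx/x|_g=1$ near $N$. It determines a collar $[0,a]\times N$ on which

$$g=\frac{dx^2+G_x}{x^2},$$

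where $G_x$ is a family of metrics on $N$. We write $y$ for coordinates on $N$ and $dA$ for the volume density of $G_0$. Our only hypothesis is that, for some $0<\delta<1$,

$$G_x=E_x+x^n(k+\ell\log x)+O(x^{n+\delta}),\qquad \operatorname{tr}_{G_0}k=\operatorname{tr}_{G_0}\ell=0. \tag{1}$$

Here $E_x$ is a polynomial in $x^2$. Its coefficients, $k$ and $\ell$ are smooth symmetric 2-tensors on $N$. As usual, the remainder estimate persists under repeated application of $x\partial_x$ and $\partial_y$.

For Poincaré–Einstein metrics, which we take to be polyhomogeneous as in [1], hypothesis (1) is the Fefferman–Graham expansion [9; 11, §2]. For odd $n$ one has $\ell=0$. For even $n$, the pure-trace part of the $x^n$ coefficient is included in $E_x$. In both cases $E_x$ is locally determined by $G_0$. This expansion is also the starting point of [1].

A *scalar Riemannian invariant* $P$ is a linear combination of complete contractions of products of the curvature tensor and its covariant derivatives. Constants are included. We use only two properties of $P$: it is preserved by isometries, and in coordinates it is a smooth function of finitely many derivatives of the metric.

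In even dimensions the Pfaffian $\mathrm{Pf}$ is such an invariant. We normalize it so that the Chern–Gauss–Bonnet theorem [7] reads

$$\int_X \mathrm{Pf}\,dv=\chi(X)\qquad\text{for every closed }X. \tag{2}$$

We integrate densities, so orientability is not needed.

### The theorem

For $\operatorname{Re}z>n$, put $\zeta_x(z)=\int_M x^zP\,dv_g$.

**Theorem** (Albin [1, Theorems 1.1, 1.2 and 4.5]). *Suppose that $g$ satisfies (1), as it does if it is Poincaré–Einstein. Let $P$ be a scalar Riemannian invariant.*

**(a)** *The function $\zeta_x$ continues meromorphically to $\operatorname{Re}z>-\delta$. Its constant term at $z=0$, denoted ${}^R\!\!\int P\,dv_g$, equals the constant term of $\int_{x\ge\varepsilon}P\,dv_g$ as $\varepsilon\to0$. Its residue at $0$ is an integral over $N$ and is independent of the special defining function.*

**(b)** *If $\dim M$ is even, then ${}^R\!\!\int P\,dv_g$ is independent of the special defining function.*

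**(c)** *If $\dim M$ is even, then ${}^R\!\!\int \mathrm{Pf}\,dv_g=\chi(M)$.*

**(d)** *If $\dim M$ is odd and $P$ is not integrable, then ${}^R\!\!\int P\,dv_g$ does depend on the special defining function.*

### Previous proofs

The case $P=1$ is the renormalized volume of Henningson–Skenderis [13] and Graham [11]. Part (c) is due to Anderson [2] for Einstein four-manifolds and to Epstein [8] for hyperbolic manifolds. Chang, Qing and Yang [6] obtained a related formula from Alexakis's classification of conformally invariant integrals.

Albin's proof of the general case has four geometric steps.

1. It computes the connection and curvature in an adapted frame.
2. It assigns a parity to every component of every $\nabla^jR$, by induction.
3. It follows the $x^n$ coefficient of $G_x$ through these components to show that only its trace survives contraction.
4. For (c), it expands Chern's boundary integrand, written with double forms, in a separate calculation.

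Bahuaud, Mazzeo and Woolgar [3] study smooth even-dimensional metrics satisfying (1) under the name *volume renormalizable*. Case, Khaitan, Lin, Tyrrell and Yuan [4] reprove (b) for the subclass of "straightenable" invariants, using the ambient metric and an adaptation of Albin's parity argument. In [5] they extend (b) to minimal submanifolds, again by expanding natural tensors. Both papers quote (c) from Albin. I know of no earlier proof of the whole theorem simpler than his.

### What is new

The contribution is the proof. The rescaling lemma of §2 replaces all four steps above. It uses Taylor's formula and the fact that an $O(n)$-invariant linear form on symmetric matrices is a multiple of the trace.

The lemma applies to any smooth invariant functional of the metric. In particular, it applies to the change in $\int\mathrm{Pf}\,dv$ caused by making a truncation of $M$ cylindrical near its boundary. This gives (c) from (2), without Chern's boundary term or any formula for the Pfaffian.

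The comparison of two defining functions in §5 is the standard argument [11, 16, 1], included with proof. For (d), the arXiv version of [1] gives the formula for the anomaly but does not check that it is nonzero. We do so in §6.

The dilation we use is the one behind the normal operator of Mazzeo–Melrose [15] and Lee's Möbius charts [14]. Expressing evenness by a reflection is also standard [10, 3].

## 2. The rescaling lemma

Let $Z=\{(t,w)\in\mathbb R\times\mathbb R^n:1\le t\le2,\ |w|\le1\}$ and fix an integer $r\ge0$. In the Banach space of $C^r$ maps from $Z$ to symmetric $n\times n$ matrices, let $\mathcal U$ be the open set of positive definite maps. The group $O(n)$ acts linearly by

$$(A^*H)(t,w)=A^{T}H(t,Aw)A,$$

and it fixes the constant map $I$ given by the identity matrix.

Given $p\in N$, take $G_0$-normal coordinates $y$ centred at $p$. Regard $G$ and $E$ as matrix functions of $(x,y)$, and set

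$$G^\varepsilon(t,w)=G(\varepsilon t,\varepsilon w),\qquad E^\varepsilon(t,w)=E(\varepsilon t,\varepsilon w).$$

**Lemma.** *Let $\Phi:\mathcal U\to\mathbb R$ be smooth and $O(n)$-invariant. There are functions $f_{2j}\in C^\infty(N)$ such that, uniformly in $p$ as $\varepsilon\to0^+$,*

$$\Phi(G^\varepsilon)=\sum_{0\le 2j\le n}f_{2j}(p)\,\varepsilon^{2j}+O(\varepsilon^{n+\delta}).$$

*Proof.* The curve $\varepsilon\mapsto E^\varepsilon$ is smooth through $\varepsilon=0$, with $E^0=I$. Since $E$ is even in $x$, we have $E^{-\varepsilon}=(-I)^*E^\varepsilon$. Hence $\Phi(E^\varepsilon)$ is a smooth even function of $\varepsilon$. Let $f_{2j}(p)$ be its Taylor coefficients. It remains to show that $\Phi(G^\varepsilon)-\Phi(E^\varepsilon)=O(\varepsilon^{n+\delta})$.

By (1), in the $C^r$ norm,

$$G^\varepsilon-E^\varepsilon=T_\varepsilon+O(\varepsilon^{n+\delta}),\qquad T_\varepsilon=(\varepsilon t)^n\,k(p)+(\varepsilon t)^n\log(\varepsilon t)\,\ell(p).$$

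The segment from $E^\varepsilon$ to $G^\varepsilon$ has length $O(\varepsilon^n|\log\varepsilon|)$ and lies within $O(\varepsilon|\log\varepsilon|)$ of $I$. Since $D\Phi$ is Lipschitz near $I$, the mean value theorem gives

$$\Phi(G^\varepsilon)-\Phi(E^\varepsilon)=D\Phi_I(T_\varepsilon)+O(\varepsilon^{n+\delta}).$$

For any smooth function $h(t)$, the map $S\mapsto D\Phi_I(h(t)S)$ is an $O(n)$-invariant linear form on symmetric matrices. It takes the same value on all $vv^T$ with $|v|=1$, so it is a multiple of the trace. Since $k(p)$ and $\ell(p)$ are trace-free, $D\Phi_I(T_\varepsilon)=0$.

Finally, normal charts are smoothly parametrized by the compact orthonormal frame bundle of $N$. By invariance, the values of $\Phi$ do not depend on the frame chosen at $p$. So the $f_{2j}$ are smooth on $N$ and the estimates are uniform. ∎

## 3. Existence of the renormalized integral

For a metric $\gamma$ written in coordinates, let $\mu_P(\gamma)=P(\gamma)\sqrt{\det\gamma}$ be the coefficient of the density $P\,dv_\gamma$. For $H\in\mathcal U$, define a metric on $Z$ by

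$$\gamma_H=\frac{dt^2+H_{ij}(t,w)\,dw^idw^j}{t^2}.$$

The dilation $(x,y)=(\varepsilon t,\varepsilon w)$ pulls $g$ back to $\gamma_{G^\varepsilon}$ and has Jacobian $\varepsilon^{n+1}$. Therefore

$$\mu_P(g)(\varepsilon t,0)=\varepsilon^{-n-1}\mu_P(\gamma_{G^\varepsilon})(t,0). \tag{3}$$

Put $\Phi(H)=\mu_P(\gamma_H)(1,0)$. This is smooth on $\mathcal U$ if $r$ is at least the order of $P$. It is $O(n)$-invariant, because $(t,w)\mapsto(t,Aw)$ is an isometry from $\gamma_{A^*H}$ to $\gamma_H$ that preserves Lebesgue measure and fixes the axis $w=0$.

Since $dA=dy$ at $p$, the Lemma and (3) with $t=1$ give

$$P\,dv_g=F\,\frac{dx\,dA}{x^{n+1}},\qquad F=\sum_{0\le 2j\le n}f_{2j}\,x^{2j}+O(x^{n+\delta}). \tag{4}$$

By construction the $f_{2j}$ are locally determined by $E$, and hence by $G_0$ in the Einstein case.

The remainder in (4) contributes an integrable density. Its contribution to $\zeta_x$ is holomorphic for $\operatorname{Re}z>-\delta$, as is that of the complement of the collar. A term $f_ix^i$ contributes $\int_Nf_i\,dA$ times

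$$\int_0^a x^{z+i-n-1}dx=\frac{a^{z+i-n}}{z+i-n}. \tag{5}$$

The constant term of (5) at $z=0$ is $a^{i-n}/(i-n)$ if $i<n$, and $\log a$ if $i=n$. In both cases this is also the constant term of $\int_\varepsilon^a x^{i-n-1}dx$. The residue of $\zeta_x$ at $0$ is $\int_Nf_n\,dA$ for even $n$, and zero for odd $n$.

This proves (a), except for the invariance of the residue, which is proved in §5.

## 4. The Gauss–Bonnet formula

Let $n$ be odd. Fix a smooth map $\psi:[1,2]\to[1,2]$ with $\psi(t)=1$ near $t=1$ and $\psi(t)=t$ near $t=2$. For small $\varepsilon$, define a metric $g_\varepsilon$ on $M_\varepsilon=\{x\ge\varepsilon\}$ by

$$g_\varepsilon=\frac{dx^2+G_\rho}{\rho^2},\quad \rho=\varepsilon\psi(x/\varepsilon),\qquad\text{for }\varepsilon\le x\le2\varepsilon,$$

and by $g_\varepsilon=g$ elsewhere.

This metric is a product near $\partial M_\varepsilon$, so it doubles to a smooth metric on a closed manifold. As $N$ is odd-dimensional, the double has Euler characteristic $2\chi(M)-\chi(N)=2\chi(M)$. By (2),

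$$\int_{M_\varepsilon}\mathrm{Pf}(g_\varepsilon)\,dv_{g_\varepsilon}=\chi(M).$$

The dilation of §3 pulls $g_\varepsilon$ back to $\tilde\gamma_{G^\varepsilon}$, where

$$\tilde\gamma_H=\frac{dt^2+H_{ij}(\psi(t),w)\,dw^idw^j}{\psi(t)^2}.$$

So (3) also holds with $g_\varepsilon$ and $\tilde\gamma$ in place of $g$ and $\gamma$. The metrics $g_\varepsilon$ and $g$ differ only for $\varepsilon\le x\le 2\varepsilon$. Integrating over this region, with $dx=\varepsilon\,dt$, we obtain

$$\chi(M)-\int_{M_\varepsilon}\mathrm{Pf}(g)\,dv_g=\varepsilon^{-n}\int_N\Psi(G^\varepsilon)\,dA(p), \tag{6}$$

where

$$\Psi(H)=\int_1^2\big(\mu_{\mathrm{Pf}}(\tilde\gamma_H)-\mu_{\mathrm{Pf}}(\gamma_H)\big)(t,0)\,dt.$$

The functional $\Psi$ does not depend on $\varepsilon$. For $r=2$ it is smooth and $O(n)$-invariant, for the same reasons as $\Phi$ in §3. By the Lemma, the right side of (6) is a linear combination of the odd powers $\varepsilon^{2j-n}$, plus $O(\varepsilon^\delta)$. Its constant term is therefore zero, which proves (c). ∎

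## 5. Changing the defining function

A defining function $\hat x=e^\omega x$ is special when $(1+x\partial_x\omega)^2+x^2|d_y\omega|^2_{G_x}=1$ near $N$, that is, when

$$x\partial_x\omega=\sqrt{1-x^2|d_y\omega|_{G_x}^2}-1. \tag{7}$$

After division by $x$, this is a Hamilton–Jacobi equation with time variable $x$. Its Hamiltonian is smooth in $(y,d_y\omega)$, and all these derivatives are continuous up to $x=0$. The method of characteristics gives a unique solution near $N$ for each boundary value $\omega_0\in C^\infty(N)$, and all its $y$-derivatives are continuous up to $x=0$. This is the Graham–Lee construction of special defining functions [12; 11, Lemma 2.1].

Call a function *even to order $i$* if it is a polynomial in $x^2$ over $C^\infty(N)$ plus a remainder which is $O(x^i)$ together with all its $y$-derivatives. The function $\omega$ is even to order $0$. If it is even to order $i\le n-1$, then so is $|d_y\omega|^2_{G_x}$, by (1). The right side of (7) is then even to order $i+2$ and vanishes at $x=0$. Dividing by $x$ and integrating shows that $\omega$ is even to order $i+2$. By induction,

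$$\omega=\sum_{0\le 2j\le n}\omega_{2j}\,x^{2j}+O(x^{n+1}). \tag{8}$$

Now write

$$\zeta_{\hat x}(z)-\zeta_x(z)=z\int_M x^z\,\frac{e^{z\omega}-1}{z}\,P\,dv_g .$$

By (4) and (8), the function $z^{-1}(e^{z\omega}-1)F$ is a polynomial in $x^2$ plus $O(x^{n+\delta})$. The coefficients are entire in $z$, and the estimate is locally uniform in $z$. At $z=0$ this function equals $\omega F$.

By (5), only the coefficient of $x^n$ produces a pole of the integral at $z=0$, and that pole is simple. Thus $\zeta_{\hat x}-\zeta_x$ is holomorphic at $0$, and the two residues agree. The difference of the two renormalized integrals is

$$(\zeta_{\hat x}-\zeta_x)(0)=
\begin{cases}
0,& n\text{ odd},\\[4pt]
\displaystyle\sum_{i=0}^{n/2}\int_N\omega_{2i}\,f_{n-2i}\,dA,& n\text{ even}.
\end{cases} \tag{9}$$

This completes (a) and proves (b). ∎

## 6. The anomaly is nonzero in odd dimensions

Let $n$ be even and suppose that $P$ is not integrable. Then some coefficient in (4) is not identically zero. Let $f_{n-2j}$ be the one of lowest order. If $j=0$, take $\omega_0=f_n$; then (9) equals $\int_Nf_n^2\,dA>0$.

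Suppose $j\ge1$. Choose a nonconstant $u\in C^\infty(N)$ supported in a ball on which $f_{n-2j}$ has no zero, and take $\omega_0=su$ with $s\in\mathbb R$. Write $\sqrt{1-\tau}-1=\sum_{i\ge1}b_i\tau^i$, where every $b_i$ is negative. We claim that for $1\le i\le n/2$ the coefficient $\omega_{2i}$ is a polynomial in $s$ of the form

$$\omega_{2i}=\frac{b_i}{2i}\,|du|_{G_0}^{2i}\,s^{2i}+\text{lower powers of }s.$$

Indeed, the $x^{2i}$ coefficient of (7) expresses $2i\,\omega_{2i}$ as a polynomial in $d\omega_0,\dots,d\omega_{2i-2}$. These enter through the truncated expansion of $x\,d_y\omega$,

$$sx\,du+x^3d\omega_2+\dots+x^{2i-1}d\omega_{2i-2}.$$

By induction, each term after the first has lower degree in $s$ than in $x$. The same is true of the nonconstant terms of $G_x^{-1}$, which do not involve $s$. So the top power of $s$ comes only from $\sqrt{1-s^2x^2|du|_{G_0}^2}-1$, and the claim follows.

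Consequently (9) is a polynomial in $s$ whose coefficient of $s^{2j}$ is

$$\frac{b_j}{2j}\int_N|du|_{G_0}^{2j}\,f_{n-2j}\,dA\neq0.$$

It is therefore nonzero for some $s$. This proves (d) and completes the proof of the Theorem. ∎

## References

1. P. Albin, *Renormalizing curvature integrals on Poincaré–Einstein manifolds*, Adv. Math. 221 (2009), 140–169. Theorem numbers refer to arXiv:math/0504161.
2. M. T. Anderson, *$L^2$ curvature and volume renormalization of AHE metrics on 4-manifolds*, Math. Res. Lett. 8 (2001), 171–188.
3. E. Bahuaud, R. Mazzeo and E. Woolgar, *Ricci flow and volume renormalizability*, SIGMA 15 (2019), 057.
4. J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, *Computing renormalized curvature integrals on Poincaré–Einstein manifolds*, arXiv:2404.11319.
5. J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, *Local and global conformal invariants of submanifolds*, arXiv:2604.08372.
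6. S.-Y. A. Chang, J. Qing and P. Yang, *On the renormalized volumes for conformally compact Einstein manifolds*, J. Math. Sci. 149 (2008), 1755–1769.
7. S.-S. Chern, *A simple intrinsic proof of the Gauss–Bonnet formula for closed Riemannian manifolds*, Ann. of Math. 45 (1944), 747–752.
8. C. Epstein, appendix to S. J. Patterson and P. A. Perry, *The divisor of Selberg's zeta function for Kleinian groups*, Duke Math. J. 106 (2001), 321–390.
9. C. Fefferman and C. R. Graham, *Conformal invariants*, Astérisque, hors série (1985), 95–116.
10. C. Fefferman and C. R. Graham, *The Ambient Metric*, Ann. of Math. Studies 178, Princeton, 2012.
11. C. R. Graham, *Volume and area renormalizations for conformally compact Einstein metrics*, Rend. Circ. Mat. Palermo (2) Suppl. 63 (2000), 31–42.
12. C. R. Graham and J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991), 186–225.
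13. M. Henningson and K. Skenderis, *The holographic Weyl anomaly*, JHEP 07 (1998), 023.
14. J. M. Lee, *Fredholm operators and Einstein metrics on conformally compact manifolds*, Mem. Amer. Math. Soc. 183 (2006), no. 864.
15. R. Mazzeo and R. Melrose, *Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature*, J. Funct. Anal. 75 (1987), 260–310.
16. R. Melrose and V. Nistor, *Homology of pseudodifferential operators I. Manifolds with boundary*, preprint, 1996.
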